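\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Question*}{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Twisted forms of $\mu_p$]{Twisted forms of $\mu_p$ that lie on no elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of characteristic $p\geq13$.
Using the genus of the Igusa curves, Liedtke showed that some twisted form of
$\mu_p$ over $k(t)$ embeds into no elliptic curve over $k(t)$.

We prove this by counting the zeros and poles of one rational function.
Apart from the classical formula for the Hasse invariant, the count needs only
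the binomial theorem and the Hurwitz inequality.
The method also covers function fields of elliptic curves for $p\geq17$.
\end{abstract}

\maketitle

\section*{Introduction}

Raynaud proved that a finite locally free commutative group scheme is, locally
on the base, a subgroup scheme of an Abelian scheme
\cite[Th\'eor\`eme 3.1.1]{bbm}.
For a twisted form of $\mu_p$ one might hope that relative dimension one is
enough, because the Frobenius kernel of an ordinary elliptic curve is such a
form. This led Liedtke \cite{liedtke} to the following problem.

\begin{Question*}
Over which fields $K$ of characteristic $p$ can each twisted form of $\mu_p$ be
embedded into some elliptic curve over $K$?
\end{Question*}

He showed that local fields, most finite fields and all fields of characteristic
$p\leq11$ have this property.
His main result \cite[Theorem 4.6]{liedtke} says that it fails in every larger
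characteristic:

\begin{Theorem*}[Liedtke]
For every field $k$ of characteristic $p\geq13$, some twisted form of $\mu_p$
over $k(t)$ is not a subgroup scheme of any elliptic curve over $k(t)$.
\end{Theorem*}

The proof in \cite{liedtke}, which is the only earlier one known to us, first
excludes constant $j$-invariants by examining quadratic, quartic and sextic
twists. It then passes to a cyclic cover of the line, finds a point of order $p$
on a Frobenius pullback, and obtains a non-constant map to the curve representing
the Igusa moduli problem. The contradiction comes from Igusa's computation
\cite{igusa} of the genus of that curve.

Our aim is to replace all of this by a degree count. Put $n=(p-1)/2$.
Up to $n$-th powers, the Hasse invariant of $y^2=x^3+ax+b$ is $H(a^3/b^2)$ for a
polynomial $H$ over $\FF_p$. The binomial theorem shows that $H$ has degree at
most $n/2$ and, if $p\geq13$, at least two distinct roots.
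For any such polynomial, an identity $H(J)=t\,s^n$ in $k(t)$ would give $H(J)$
more zeros and poles than its degree allows.
No moduli space or auxiliary cover is needed. Nor do we use the facts behind the
genus formula, such as the simplicity of the zeros of the Hasse invariant or the
number of supersingular curves.

A slightly finer count gives the companion result \cite[Theorem 4.8]{liedtke}:

\begin{Theorem*}
For every elliptic curve $C$ over a field $k$ of characteristic $p\geq17$, some
twisted form of $\mu_p$ over $k(C)$ is not a subgroup scheme of any elliptic
curve over $k(C)$.
\end{Theorem*}

The ingredients have the following sources.
The translation into Hasse invariants and the choice of $t$ as twisting parameter
are taken from \cite{liedtke} and \cite{ls}.
The expansion of the Hasse invariant goes back to Deuring \cite{deuring}, and the
binomial sum that we use appears in Finotti's formula for the supersingular
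polynomial \cite{finotti}.
Bounding the size of three fibres from below is the $abc$-inequality of Stothers
\cite{stothers} and Mason \cite{mason}.
Beauville \cite{beauville} and Sprang \cite{sprang} used bounds of this kind to
count places of bad reduction of elliptic curves over $k(t)$.
In particular, Sprang applies Mason's inequality to $a^3/b^2$ after extracting
$p$-th roots. We do the same, with the Hasse invariant in place of the
discriminant.
\medskip

The plan is as follows.

In Section \ref{sec:generalities} we state the textbook facts that we need and
compute $H$.

In Section \ref{sec:rational} we prove Liedtke's theorem.

In Section \ref{sec:elliptic}, which is not needed for that proof, we treat
function fields of elliptic curves.

\section{Generalities}
\label{sec:generalities}

In this section we turn the embedding problem into an equation.
Throughout, $K$ is a field of characteristic $p\geq13$ and $n:=(p-1)/2\geq6$.

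Finite group schemes of height at most one over $K$ are equivalent, via $\Lie$,
to finite-dimensional $p$-Lie algebras \cite[II, \S7]{dg}.
For $h\in K^\times$ let $G_h$ be the group scheme whose $p$-Lie algebra is $Ku$
with $u^{[p]}=hu$. Then $G_1\cong\mu_p$. Replacing $u$ by $cu$ multiplies $h$ by
$c^{p-1}$, so every $G_h$ is a twisted form of $\mu_p$.

Let $A(a,b)\in\FF_p[a,b]$ be the coefficient of $x^{p-1}=x^{2n}$ in
$(x^3+ax+b)^n$. It involves only monomials $a^ib^j$ with $2i+3j=n$, that is,
\begin{equation}
\label{homogeneous}
A(s^2a,\,s^3b)\,=\,s^nA(a,b).
\end{equation}
If $E$ is the elliptic curve $y^2=x^3+ax+b$, then $A(a,b)$ is its
\emph{Hasse invariant}: the invariant derivation $\partial=y\,d/dx$ spans
$\Lie(E)$ and satisfies $\partial^p=A(a,b)\,\partial$, compare
\cite[Section 12.4]{km}.
(To check this, put $D=d/dx$ in Hochschild's identity
$(yD)^p=y^pD^p-yD^{p-1}(y^{p-1})D$. Here $D^p=0$, and
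$D^{p-1}(y^{p-1})=(p-1)!\,A(a,b)=-A(a,b)$ since $y^{p-1}$ is a polynomial in $x$
of degree $3n<2p-1$.)

\begin{Lemma}
\label{dictionary}
If $G_h$ is a subgroup scheme of an elliptic curve $E$ over $K$, then $E$ has an
equation $y^2=x^3+ax+b$ over $K$ with $A(a,b)=h$.
\end{Lemma}

\begin{proof}
Start with any equation of this shape. The inclusion
$\Lie(G_h)\subseteq\Lie(E)$ gives $u=c\,\partial$ with $c\in K^\times$. Hence
$h=c^{p-1}A(a,b)=A(c^4a,c^6b)$, and the coefficients $c^4a$, $c^6b$ also define
$E$.
\end{proof}

Now set $H(X):=A(X,X)\in\FF_p[X]$.

\begin{Lemma}
\label{polynomial}
The polynomial $H$ has degree $\lfloor n/2\rfloor$, vanishes to order
$\lceil n/3\rceil$ at $0$, and has a root $\lambda\neq0$ in $\overline{\FF}_p$.
\end{Lemma}

\begin{proof}
Expanding $(x^3+X(x+1))^n$ gives
$$
H(X)\,=\,\sum_{n/3\,\leq\, i\,\leq\, n/2}\binom{n}{i}\binom{i}{3i-n}X^i .
$$
As $n<p$, none of these coefficients vanishes in $\FF_p$.
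It remains to see that there are at least two terms.
For $p=13$ we have $i=2,3$. For $p\geq17$ we have $n\geq8$, and so
$\lceil n/3\rceil\leq(n+2)/3<(n-1)/2\leq\lfloor n/2\rfloor$.
\end{proof}

Finally, let $C$ be a smooth connected projective curve of genus $g$ over an
algebraically closed field. We write $v_P$ for the order of a function at
$P\in C$. If $J:C\to\PP^1$ is a non-constant separable map of degree $d$ with
ramification indices $e_P$, then the \emph{Hurwitz inequality}
\cite[Theorem II.5.9]{silverman} states that $2g-2\geq-2d+\sum_P(e_P-1)$.
If $S$ is the union of three distinct fibres of $J$, then
$\sum_{P\in S}(e_P-1)=3d-\#S$, and therefore
\begin{equation}
\label{hurwitz}
\#S\,\geq\,d+2-2g .
\end{equation}

\section{Rational function fields}
\label{sec:rational}

In this section we prove the main theorem. We first reduce the equation
$A(a,b)=h$ to one unknown.

\begin{Lemma}
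\label{reduction}
Let $K$ be the function field of a smooth projective curve $C$ over an
algebraically closed field, and let $h\in K^\times$ have a simple zero or a
simple pole. If $h=A(a,b)$ with $a,b\in K$, then there is a non-constant
separable map $J:C\to\PP^1$ with $H(J)\in h\cdot K^{\times n}$.
\end{Lemma}

\begin{proof}
If $b=0$, then $2\mid n$ and $h$ is a constant times $a^{n/2}$.
If $a=0$, then $3\mid n$ and $h$ is a constant times $b^{n/3}$.
Neither has a simple zero or pole, so $ab\neq0$.
Put $J:=a^3/b^2$ and $s:=b/a$. Then $a=s^2J$ and $b=s^3J$, and
(\ref{homogeneous}) gives $h=s^nH(J)$.
As $h$ is not a constant times an $n$-th power, $J$ is not constant.

If $J$ is inseparable, then $J=J_1^p$ with $J_1\in K$. Since $H$ has coefficients
in $\FF_p$, we get $H(J)=H(J_1)^p=H(J_1)\cdot H(J_1)^{2n}$.
So we may replace $J$ by $J_1$. This lowers the degree, and after finitely many
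steps $J$ is separable.
\end{proof}

\begin{Theorem}
\label{main}
Let $k$ be any field of characteristic $p\geq13$. The twisted form $G_t$ of
$\mu_p$ is not a subgroup scheme of any elliptic curve over $k(t)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{dictionary} it suffices to show that $A(a,b)=t$ has no solution in
$k(t)$, and for this we may take $k$ algebraically closed.
Suppose there is a solution. Let $J$ be as in Lemma \ref{reduction}, let $d$ be
its degree, and put $F:=H(J)\in t\cdot k(t)^{\times n}$.
Then $\deg F=d\cdot\deg H\leq dn/2$, so
$$
\sum_{P\in\PP^1}|v_P(F)|\,=\,2\deg F\,\leq\,dn .
$$

On the other hand, with $\lambda$ as in Lemma \ref{polynomial}, every point of
$S:=J^{-1}\{0,\lambda,\infty\}$ is a zero or a pole of $F$.
By (\ref{hurwitz}), at least $d$ points of $S$ differ from $t=0$ and $t=\infty$.
At each of these, $v_P(F)$ is a non-zero multiple of $n$.
At $t=0$ the order of $F$ is congruent to $1$ modulo $n$, hence non-zero as well.
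So the sum is at least $dn+1$, a contradiction.
\end{proof}

\begin{Remark}
For $p=5,7,11$ the interval $[n/3,n/2]$ contains just one integer. Then $H$ is a
monomial and there is no root $\lambda$. This explains the bound $p\geq13$, which
is sharp by \cite[Corollary 4.2]{liedtke}.
\end{Remark}

\begin{Remark}
The introduction of \cite{liedtke} pairs this theorem with the same statement for
$\FF_p$, $p\geq19$. We recall the short argument given there, in our notation.
Suppose that $G_h$ lies on an elliptic curve $E$ over $\FF_p$, and let
$\beta:=p+1-\#E(\FF_p)$. One has $\beta\equiv A(a,b)\bmod p$ and
$|\beta|\leq2\sqrt p$, see \cite[proof of Theorem V.4.1, and Theorem
V.1.1]{silverman}. So $\beta\equiv h\bmod p$ by Lemma \ref{dictionary}.
For $h=n$ this forces $|\beta|\geq n$, but $n>2\sqrt p$ when $p\geq19$.
\end{Remark}

\section{Function fields of elliptic curves}
\label{sec:elliptic}

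In this section the base curve has genus one. Now (\ref{hurwitz}) gives only
$\#S\geq d$, so we estimate the three fibres separately.
The twisted form in \cite[Theorem 4.8]{liedtke} is built by viewing
multiplication by $p-1$ as a Galois cover, which requires the $(p-1)$-torsion
points to be rational. We use a different form, which exists over every $k$.

\begin{Theorem}
\label{elliptic}
Let $C$ be an elliptic curve over any field $k$ of characteristic $p\geq17$.
There is an $h\in k(C)^\times$ such that $G_h$ is not a subgroup scheme of any
elliptic curve over $k(C)$.
\end{Theorem}

\begin{proof}
Write $C$ as $w^2=q(z)$ with $q$ cubic. Choose distinct elements
$z_1,\dots,z_{\lfloor n/2\rfloor}$ of $\FF_p$ that are not roots of $q$, and put
$$
f:=\prod_{i=1}^{n/2}(z-z_i)\quad\text{($n$ even)},\qquad
f:=w\prod_{i=1}^{(n-3)/2}(z-z_i)\quad\text{($n$ odd)}.
$$
Over $\overline{k}$ the function $f$ has $n$ simple zeros and one pole, of order
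$n$. We take $h:=1/f$.

Suppose that $G_h$ lies on an elliptic curve. After extending $k$ to
$\overline{k}$, Lemmas \ref{dictionary} and \ref{reduction} provide a separable
map $J:C\to\PP^1$ of degree $d\geq1$ such that $F:=H(J)$ has order $\equiv-1$
modulo $n$ at the zeros of $f$, and order $\equiv0$ modulo $n$ elsewhere.
Fix a zero $P_0$ of $f$. It is a zero or a pole of $F$, so we can choose the
non-zero root $\lambda$ of $H$ such that $P_0$ lies in
$S:=J^{-1}\{\infty,0,\lambda\}$.

Let $m_Q$ denote the order of $H$ at $Q\in\PP^1$. By Lemma \ref{polynomial},
$$
m_\infty=-\lfloor n/2\rfloor,\qquad m_0=\lceil n/3\rceil,\qquad
0<m_\lambda\leq n/2-n/3=n/6 .
$$
Put $(r_\infty,r_0,r_\lambda):=(2,3,6)$. Since $n\geq8$, the numbers $n/2$,
$2(n+2)/3$ and $5n/6$ are all less than $n-1$. Hence $(r_Q-1)|m_Q|<n-1$ for
$Q=\infty,0,\lambda$.
If $P\in S$ lies over $Q$, then $v_P(F)=e_Pm_Q$ is non-zero and congruent to $0$
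or $-1$ modulo $n$. Thus $e_P|m_Q|\geq n-1$, which forces $e_P\geq r_Q$.
Together with (\ref{hurwitz}) this gives
$$
d\,\leq\,\#S\,\leq\,\frac d2+\frac d3+\frac d6\,=\,d,
$$
and so $e_P=r_{J(P)}$ for all $P\in S$.

For $Q=J(P_0)$ we conclude that $r_Qm_Q\equiv-1\bmod n$.
But modulo $n$ we have $2m_\infty\equiv0$ or $1$, and $3m_0\equiv0$, $1$ or $2$.
So $Q=\lambda$, and $0<6m_\lambda\leq n$ yields $6m_\lambda=n-1$.
Then $p=2n+1=12m_\lambda+3$ is divisible by $3$, a contradiction.
\end{proof}

\end{document}
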